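\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\qf}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[On primitive universality in five or more variables]{On primitive universality of quadratic forms in five or more variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive definite integral quadratic form is almost universal if only finitely many positive integers lack a representation by it, and almost primitively universal if only finitely many lack a primitive one. Earnest and Gunawardana proved, by a case analysis of Jordan splittings, that these properties coincide in five or more variables. We replace that analysis by a one-page argument that uses no structure theory of lattices. The argument also shows that a form over $\Z_p$ in at least six variables, or in five variables when $p$ is odd, primitively represents every nonzero element that it represents.
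\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and history}
A positive definite integral quadratic form is \textit{almost universal} if its values include every sufficiently large integer. It is \textit{almost primitively universal} if this remains true when the variables are required to have greatest common divisor $1$. The study of the first property goes back to Ramanujan \cite{R}. The second is more restrictive: the sum of four squares represents every positive integer, but has no primitive representation of any multiple of $8$.

By a classical theorem, recalled in Section 5, almost primitive universality in four or more variables can be tested over the rings $\Z_p$ of $p$-adic integers. Budarina \cite{nB} took up the resulting local problem. Earnest and Gunawardana \cite{EG1} then proved that a primitively universal form over $\Z_p$ is isotropic, and that a universal form over $\Z_p$ in five or more variables is primitively universal. They went on to classify the primitively universal forms over $\Z_p$ in \cite{EG2}, and Ju, Kim, Kim, Kim and Oh \cite{JKKKO} built on this to settle the classically integral quaternary case over $\Z$. Oh and Yoon \cite[\S 2]{OY} used Hensel's lemma to extend the isotropy theorem to representations of forms of higher rank.

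The proof of the theorem on five or more variables in \cite[\S\S 4--5]{EG1} runs through the possible Jordan splittings of a universal lattice. For $p=2$ it requires a list of universal lattices of small rank, each verified separately, and then a long division into cases. The purpose of this paper is to give a proof that needs none of this.

The starting point is the following observation. If $x$ is an imprimitive vector of a $\Z_p$-lattice and $e$ is a primitive isotropic vector orthogonal to $x$, then $x+e$ is primitive and has the same value as $x$. In rank at least six such an $e$ always exists. In rank five it exists unless $x^{\perp}$ is the unique anisotropic quaternary space over $\Q_p$. So there is just one space to examine for each $p$, whatever the lattice may be.

The device of correcting the value of a primitive vector by adding an orthogonal vector appears in \cite[Lemma 3.6]{EG1}, where it is applied to a lattice with a universal orthogonal summand. Here it is applied in the ambient space, so that no summand has to be found.

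\subsection{Statement of main results}
All forms are nondegenerate. A form is \textit{integral} if it is a polynomial with coefficients in $\Z$; its cross terms may be odd. The first two theorems are the main results of \cite{EG1}.

\begin{theorem}[Earnest--Gunawardana]\label{T1}
An almost primitively universal positive definite integral quadratic form is isotropic over $\Z_p$ for every prime $p$.
\end{theorem}

\begin{theorem}[Earnest--Gunawardana]\label{T2}
Let $f$ be an almost universal positive definite integral quadratic form in $n\geq 5$ variables. Then $f$ is almost primitively universal.
\end{theorem}

\noindent Our proof of Theorem~\ref{T2} treats one value at a time, and uses very little of the universality of $f$. It gives the following sharper local result. We know of no earlier statement of it, although the case $n\geq 6$ is easy enough that it may well have been noticed.

\begin{theorem}\label{T3}
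Let $f$ be a quadratic form over $\Z_p$ in $n\geq 5$ variables, and let $a\neq 0$ be represented by $f$ over $\Z_p$. If $p=2$, $n=5$ and $a\in 4\Z_2$, assume that $f$ also represents $5a/4$ over $\Z_2$. Then $f$ represents $a$ primitively over $\Z_p$.
\end{theorem}

\noindent Neither the bound on $n$ nor the additional $2$-adic assumption can be omitted. We also recover the indefinite counterpart of Theorem~\ref{T2}, which is \cite[Theorem 1.4]{EG1}.

\begin{theorem}[Earnest--Gunawardana]\label{T4}
An indefinite integral quadratic form in $n\geq 5$ variables whose genus represents all integers represents all nonzero integers primitively.
\end{theorem}

\subsection{Organization}
Section 2 fixes notation and lists the textbook facts that are needed. The local result behind Theorem~\ref{T1} is in Section 3. The new argument is the proof of Proposition~\ref{main} in Section 4. Section 5 deduces the theorems; the passage from $\Z_p$ to $\Z$ for definite forms rests on the same classical theorem as in \cite{EG1}. No result of \cite{EG1} or of the later papers mentioned above is used.

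\section{Preliminaries}

\subsection{Notation and terminology for lattices}
We use the language of O'Meara \cite{OM}. A \textit{$\Z_p$-lattice} $L$ of rank $n$ is the $\Z_p$-span of a basis of an $n$-dimensional nondegenerate quadratic space $V$ over $\Q_p$. The quadratic map is $q$, and $B$ is the symmetric bilinear form with $B(v,v)=q(v)$. Lattices are not assumed to be integral, so $q$ may be scaled freely. The symbol $\qf{a_1,\ldots,a_n}$ denotes a space with an orthogonal basis whose values are $a_1,\ldots,a_n$.

The \textit{primitive} vectors of $L$ are those in $L\setminus pL$, and $q^*(L)$ is the set of their values. Two properties will be used without comment. The sum of a primitive vector and a vector of $pL$ is primitive. If $w\in V\setminus L$, then $p^kw$ is primitive for some $k\geq 1$, namely the least $k$ with $p^kw\in L$.

We call $L$ \textit{$\Z_p$-universal} if $q(L)=\Z_p$, and \textit{primitively $\Z_p$-universal} if, in addition, every nonzero element of $\Z_p$ lies in $q^*(L)$.

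\subsection{The $p$-adic integers}
When $p$ is odd, $\Delta$ denotes a nonsquare unit of $\Z_p$. We need two consequences of Hensel's lemma; see \cite[63:1 and 92:1b]{OM}.

\begin{itemize}
\item[(A)] Every element of $1+4p\Z_p$ is the square of a unit. In particular, $1-\Delta$ is a unit for odd $p$, and every element of $1+4\Z_2$ equals $t^2$ or $5t^2$ for some $t\in\Z_2$.
\item[(B)] For odd $p$, every unit of $\Z_p$ equals $s^2-\Delta t^2$ for some $s,t\in\Z_p$.
\end{itemize}

\subsection{Quadratic spaces over $\Q_p$}
The remaining facts concern nondegenerate spaces over $\Q_p$; see \cite[Chapter IV, \S\S 1--2]{S} or \cite[\S\S 42, 63]{OM}.

\begin{itemize}
\item[(C)] Up to isometry there is only one anisotropic space of dimension at least $4$. It is $\qf{1,-\Delta,p,-p\Delta}$ for odd $p$, and $\qf{1,1,1,1}$ for $p=2$.
\item[(D)] A ternary space represents all of $\Q_p^{\times}$, with the possible exception of one squareclass.
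\item[(E)] (Witt) If two vectors of a space have the same nonzero value, then some isometry of the space carries one to the other.
\end{itemize}

\section{Primitive values of anisotropic $\Z_p$-lattices}

The following statement is \cite[Proposition 3.8]{EG1}. We prove it by a standard compactness argument, for which no novelty is claimed.

\begin{proposition}\label{aniso}
If $L$ is a nonzero anisotropic $\Z_p$-lattice, then $q^*(L)\cap p^l\Z_p=\emptyset$ for all sufficiently large $l$.
\end{proposition}

\begin{proof}
The continuous function $v\mapsto |q(v)|_p$ has no zero on the compact set $L\setminus pL$, so it has a positive minimum there.
\end{proof}

\section{Primitive values of $\Z_p$-lattices of rank exceeding 4}

\begin{proposition}\label{main}
Let $L$ be a $\Z_p$-lattice of rank $n\geq 5$, and let $0\neq a\in q(L)$. If $p=2$ and $n=5$, assume that $5a\in q(2L)$. Then $a\in q^*(L)$.
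\end{proposition}

\begin{proof}
Replacing $q$ by $a^{-1}q$, we may take $a=1$. The set $S=\{v\in L: q(v)=1\}$ is nonempty. Suppose, for a contradiction, that
\begin{equation}\label{S}
S\subseteq pL.
\end{equation}
Fix $x\in S$, and let $W$ be the orthogonal complement of $x$ in the space $V=\Q_pL$. We will show that $x/p$ is a sum of two elements of $S$.

\smallskip
\textit{Step 1. Every $w\in W$ with $q(w)\in 2\Z_p$ lies in $L$.}

Otherwise $p^kw$ is primitive for some $k\geq 1$. Since $q(p^kw)\in 2p^2\Z_p\subseteq 4p\Z_p$, fact (A) gives $1-q(p^kw)=t^2$ with $t\in\Z_p$. As $x\in pL$, the vector $tx+p^kw$ is then a primitive element of $S$, contrary to \eqref{S}.

Because $L$ contains no line of $V$, Step 1 implies that $W$ is anisotropic. Hence $n=5$, and $W$ is the space described in (C).

\smallskip
\textit{Step 2. There is $z\in W$ with $q(z)=4p^2-1$ and $x+z\in 2pL$.}

Let $p$ be odd. By (C), there are orthogonal vectors $u_1,u_2\in W$ with values $1$ and $-\Delta$, and they lie in $L$ by Step 1. The vectors
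\[
u_1\qquad\text{and}\qquad \frac{(1+\Delta)x+2u_2}{1-\Delta}
\]
lie in $L$ and have value $1$, so they lie in $pL$ by \eqref{S}. As $x\in pL$, it follows that $u_1,u_2\in pL$. By (B), some $z\in\Z_pu_1+\Z_pu_2$ has value $4p^2-1$, and then $x+z\in pL=2pL$.

Let $p=2$, and choose $y\in 2L$ with $q(y)=5$. The space $W\cap y^{\perp}$ has dimension at least $3$, and is nondegenerate because it is anisotropic. By (D), it contains a vector $u$ with $q(u)=1$ or $3$. We claim that $u\in L$. Otherwise $2^ku$ is primitive for some $k\geq 1$, and $1-q(2^ku)$ equals $t^2$ or $5t^2$ with $t\in\Z_2$, by (A). Accordingly $tx+2^ku$ or $ty+2^ku$ is a primitive element of $S$, contrary to \eqref{S}.

By (C) and (E), $W$ has an orthonormal basis $u_1,\ldots,u_4$ such that $u=u_1$ or $u=u_1+u_2+u_3$. Each $q(u_i-u)=1+q(u)-2B(u_i,u)$ is even, so $u_i-u\in L$ by Step 1. Thus $u_i\in L$, and \eqref{S} gives $u_i\in 2L$. It follows that $h=\frac12(x+u_1+u_2+u_3)$ lies in $L$. Since $q(h)=1$, \eqref{S} gives $h\in 2L$ as well. Put $z=3u_1+u_2+u_3+2u_4$. Then $q(z)=15$ and $x+z=2(h+u_1+u_4)\in 4L$, as required.

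\smallskip
\textit{Step 3. Conclusion.}

By Step 2 and \eqref{S}, the vectors
\[
v=\frac{x+z}{2p}\qquad\text{and}\qquad v'=\frac{x-z}{2p}=\frac{x}{p}-v
\]
lie in $L$. Both have value $(1+q(z))/(4p^2)=1$. So $x=p(v+v')$ with $v,v'\in S$. Since $x\in S$ was arbitrary, $S\subseteq p^kL$ implies $S\subseteq p^{k+1}L$. Hence $S\subseteq\bigcap_{k\geq 1} p^kL=\{0\}$, which is absurd.
\end{proof}

The next corollary comprises Propositions 4.2 and 5.12 of \cite{EG1}.

\begin{corollary}\label{univ}
For every prime $p$, a $\Z_p$-universal lattice $L$ of rank at least $5$ is primitively $\Z_p$-universal.
\end{corollary}

\begin{proof}
We have $q(L)=\Z_p$ and $q(pL)=p^2\Z_p$. Let $0\neq a\in\Z_p$. If $a\notin p^2\Z_p$, then every representation of $a$ is primitive. Otherwise $5a\in q(pL)$, and Proposition~\ref{main} applies.
\end{proof}

\begin{example}
The sum of four squares over $\Z_2$, with $a=8$, shows that both results fail in rank $4$. To see that the extra assumption in rank $5$ cannot be dropped, put $N(X,Y)=X^2+XY+Y^2$ and consider, over $\Z_2$, the solvable equation
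\[
X_0^2+8N(X_1,X_2)+16N(X_3,X_4)=4.
\]
In any solution $X_0$ is twice a unit, so $X_0^2\equiv 4\pmod{32}$ and
\[
N(X_1,X_2)+2N(X_3,X_4)\equiv 0\pmod 4.
\]
Now $N(X,Y)$ is even only when $X$ and $Y$ are both even, and it is then divisible by $4$. So first $X_1,X_2$ and then $X_3,X_4$ must be even. Hence no solution is primitive.
\end{example}

\section{Proofs of theorems}

For a form $f$ in $n$ variables over $\Z$ or $\Z_p$, let $L_p$ be the lattice $\Z_p^n$ with quadratic map $q=f$. A vector of $\Z^n$ is primitive exactly when it is primitive in every $L_p$. We use two classical local-global theorems for an integral form $f$ in $n\geq 4$ variables. Neither depends on the parity of the cross terms, since one may replace $f$ and $a$ by $2f$ and $2a$.

\begin{itemize}
\item[(I)] \textit{If $f$ is positive definite, then every sufficiently large integer $a$ that lies in $q^*(L_p)$ for all $p$ is primitively represented by $f$ over $\Z$} \cite[Chapter 11, Theorem 1.6]{Ca}.
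\item[(II)] \textit{If $f$ is indefinite, then every integer $a\neq 0$ that lies in $q(L_p)$ for all $p$ is represented by $f$ over $\Z$. The representation can be chosen arbitrarily close to prescribed representations of $a$ over $\Z_p$ at finitely many primes $p$} \cite[Chapter 9, Theorem 1.5]{Ca}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T1}]
For each prime $p$ we have $p^l\in q^*(L_p)$ for all large $l$. By Proposition~\ref{aniso}, $L_p$ is isotropic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
For each prime $p$, the set $q(L_p)\subseteq\Z_p$ is compact. It contains all sufficiently large integers, and these are dense in $\Z_p$. So $L_p$ is $\Z_p$-universal, and hence primitively $\Z_p$-universal by Corollary~\ref{univ}. Now apply (I).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
If $a\notin p^2\Z_p$, then every representation of $a$ is primitive. Otherwise Proposition~\ref{main} applies to $L_p$, since for $p=2$ the conditions $5a/4\in q(L_2)$ and $5a\in q(2L_2)$ are equivalent.
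\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Each compact set $q(L_p)$ contains $\Z$, so it equals $\Z_p$. Let $0\neq a\in\Z$. By Corollary~\ref{univ}, for each prime $p\mid a$ there is a primitive $v_p\in L_p$ with $f(v_p)=a$. By (II), there is $v\in\Z^n$ with $f(v)=a$ and $v\equiv v_p\pmod{pL_p}$ for all these $p$. A prime dividing all coordinates of $v$ would divide $a$, and the congruences exclude such primes. So $v$ is primitive.
\end{proof}

\begin{remark}
Theorem~\ref{T3} and (I) show that no universality hypothesis is needed in six or more variables. Every positive definite integral form in $n\geq 6$ variables primitively represents all but finitely many of the integers that it represents.
\end{remark}

\end{document}
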